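\documentclass[a4paper,reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\PP}{\mathcal{P}}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}

\begin{document}

\title[Modular inverses below the exponent $3/4$]{Kloosterman Sums and Small Boxes: Modular Inverses below the Exponent $3/4$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 11L05, Secondary 11A07, 11D79}
\thanks{Key Words and Phrases: Modular inverses, Modular hyperbolas, Concentration of points, Kloosterman sums}

\begin{abstract}
Weil's bound counts the solutions of $xy\equiv a\pmod q$ in a square of side $H$ with an error of about $\sqrt q$, which exceeds the main term when $H<q^{3/4}$. We go below this threshold in two ways, for every reduced residue $a$ and every position of the square. For a prime $p$ and $H\le p^{3/4}$, we show that there are $O(H^{1/4}p^{5/16}\sqrt{\log p})$ solutions. This saves a power over $\sqrt p$ in the optimal range $H\le p^{3/4-\epsilon}$, and a power saving holds there for every ellipse and hyperbola modulo $p$. For each modulus $q$ in an explicit set of density one, we prove the expected asymptotic formula down to $H=q^{3/4}(\log q)^{-1+\epsilon}$.
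\end{abstract}
\maketitle

\section{Introduction}
Let $a$ and $q$ be coprime integers, with $q\ge 1$. By a rectangle $\R$ we mean the product of a set of $A$ consecutive integers and a set of $B$ consecutive integers, where $1\le A,B\le q$. We call $A$ and $B$ its sides and $S=AB$ its area, and we put
$$\I_{a,q}(\R)=\#\{(x,y)\in\R:\ xy\equiv a\pmod q\}.$$
The standard tool for studying this quantity is the Kloosterman sum
$$K(m,n;q)=\sum_{\substack{x\bmod q\\ (x,q)=1}}e\Big(\frac{mx+n\overline x}{q}\Big),$$
where $e(t)=e^{2\pi it}$ and $x\overline x\equiv1\pmod q$. Weil's bound for these sums gives
\begin{equation}\label{classical}
\I_{a,q}(\R)=\frac{\varphi(q)}{q^2}\,S+O\big(q^{1/2+o(1)}\big).
\end{equation}
For a square of side $H$ this is an asymptotic formula when $H\ge q^{3/4+\epsilon}$. When $q=p$ is prime, Garaev~\cite{Gar} showed that $H/p^{3/4}\to\infty$ suffices. For smaller squares one gets no lower bound, and the upper bound stays at $\sqrt p$. Shparlinski's survey~\cite{Sh} describes the many problems in which \eqref{classical} is used.

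One of these concerns the largest absolute value $M(p)$ of a coefficient of a cyclotomic polynomial whose index is a product of three distinct odd primes, the least being $p$. Gallot and Moree~\cite{GM} disproved Sister Beiter's conjecture $M(p)\le(p+1)/2$ by means of points $(x,\overline x)$ lying in two triangles. Cobeli, Gallot, Moree and Zaharescu~\cite{CGMZ} placed small rectangles in these triangles and deduced that $M(p)>2p/3-3p^{3/4}\log p$. (The bound $M(p)\le 2p/3$ is proved in~\cite{JMRSV}.) They observed that $3/4$ is the limit of the method and asked how far it can be lowered. The goal of this paper is to obtain information on arbitrary rectangles below this limit.

We begin with upper bounds for prime moduli. Chan and Shparlinski~\cite{CS} improved on the trivial bound $H$ for small squares by sum-product estimates. Cilleruelo and Garaev~\cite{CG} then proved that
\begin{equation}\label{CG}
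\I_{a,p}(\R)\le H^{4/3+o(1)}p^{-1/3}+H^{o(1)}
\end{equation}
for every square of side $H$; see also~\cite{BGKS}. The right-hand side is below $\sqrt p$ only for $H<p^{5/8}$. To our knowledge, $O(\sqrt p)$ has remained the best recorded bound for arbitrary squares with $p^{5/8}\le H\le p^{3/4}$. Our first result closes this gap.

\begin{theorem}\label{main}
Let $p$ be a prime not dividing $a$. For every rectangle $\R$ of area $S$ we have
$$\I_{a,p}(\R)\ll \frac Sp+S^{1/8}p^{5/16}(\log p)^{1/2},$$
with an absolute implied constant.
\end{theorem}

Thus a square of side $p^{3/4-\epsilon}$ contains at most $p^{1/2-\epsilon/4+o(1)}$ solutions. The range is optimal, since a square of side $p^{3/4}$ contains about $\sqrt p$ solutions on average. Theorem~\ref{main} improves on \eqref{CG} as soon as $H>p^{31/52+\epsilon}$. It also gives cancellation among Kloosterman sums.

\begin{corollary}\label{twist}
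Let $m$ and $n$ run over any $M\le p$ and $N\le p$ consecutive integers, respectively. Then, uniformly in $\alpha,\beta\in\RR$,
$$\sum_{m}\sum_{n}K(m,n;p)\,e(\alpha m+\beta n)\ll\big(p+(MN)^{7/8}p^{9/16}\big)\log^2p.$$
\end{corollary}

This saves a power over Weil's bound for $MN\ge p^{1/2+\epsilon}$. For $\alpha=\beta=0$ a stronger estimate is due to Shparlinski and Zhang~\cite{SZ}. That case corresponds to rectangles at the origin, where the divisor bound is available.

The method is not tied to the particular equation $xy\equiv a$.

\begin{theorem}\label{conic}
For every $\epsilon>0$ there is a $\delta>0$ with the following property. Let $p$ be an odd prime not dividing $a$, and let $Q$ be any binary quadratic form that is non-degenerate modulo $p$. Then every square of side at most $p^{3/4-\epsilon}$ contains $O_\epsilon(p^{1/2-\delta})$ solutions of $Q(x,y)\equiv a\pmod p$.
\end{theorem}

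We turn to lower bounds. For the region $xy\le X$ of the positive quadrant, that is, for the divisor function in progressions, the threshold has been passed by a power of $q$ in several cases. Irving~\cite{Ir} did so for smooth squarefree moduli, Khan~\cite{Kh} for certain prime powers, and Grimmelt and Merikoski~\cite{GrM} for most moduli, by averaging over a small factor. Our next result saves less. However, it applies to each modulus in an explicit set of density one, and to rectangles in any position.

For large $q$ put
$$\LL=\log q,\qquad \lambda=\log\log q,\qquad z=q^{1/\lambda^4}.$$
Write $\tau$ for the divisor function. We call $q$ \emph{admissible} if $\tau(q)\le\LL$ and $q=rs$ with $(r,s)=1$, where
\begin{itemize}
\item[(a)] $z\le r\le q^{1/20}$;
\item[(b)] $s$ is squarefree and has at most $\sqrt\lambda$ prime factors, all exceeding $z$.
\end{itemize}
For example, a product of two primes is admissible if the smaller one lies in $[z,q^{1/20}]$.

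\begin{theorem}\label{composite}$~$\\
{\rm 1)} The admissible integers have natural density one.\\
{\rm 2)} Fix $\epsilon>0$. As $q\to\infty$ through admissible integers,
$$\I_{a,q}(\R)=(1+o(1))\frac{\varphi(q)}{q^2}\,S,$$
uniformly for $(a,q)=1$ and for all rectangles with sides at most $q^{9/10}$ and area $S\ge q^{3/2}(\log q)^{-2+\epsilon}$.
\end{theorem}

In particular, for almost all $q$, every square of side $q^{3/4}(\log q)^{-1+\epsilon}$ meets every hyperbola $xy\equiv a\pmod q$ with $(a,q)=1$. Primes are not admissible. The existence problem below $p^{3/4}$ therefore remains open, and we do not improve the lower bound for $M(p)$.

Near the threshold, Fourier analysis leads to sums of $K(m,an;q)$ with $m$ and $n$ of size about $q^{1/4}$. These are far too short for the general bounds on bilinear forms with Kloosterman sums (see~\cite{KMS,BP}). But the summand depends essentially on the product $mn$, and Korolev and Shparlinski~\cite{KS} obtained logarithmic savings in related sums of length $p^{1/2+\epsilon}$ by splitting off a small prime factor. We add two ingredients to this idea. First, we construct a non-negative majorant of the rectangle whose frequencies come already factored. This is what turns a logarithmic saving into a power. Second, we use a maximal inequality to remove the dependence on the position of the rectangle. For Theorem~\ref{composite} the latter is combined with Heath-Brown's $q$-analogue of van der Corput's method~\cite{HB}, which was applied to Kloosterman sums in~\cite{Ir}.

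\section{Products of Kloosterman sums and their application to small boxes}
Put $\kappa_q(n)=q^{-1/2}K(1,n;q)$. This is a real number, and by Weil's bound and the Chinese remainder theorem (see~\cite[Chapters 1 and 11]{IK}),
\begin{equation}\label{basic}
|\kappa_q(n)|\le\tau(q),\qquad \kappa_{rs}(n)=\kappa_r(\overline s^{\,2}n)\,\kappa_s(\overline r^{\,2}n)\quad\text{if }(r,s)=1.
\end{equation}
For trigonometric polynomials $f,g$ of period $1$ we have
\begin{equation}\label{fourier}
\sum_{\substack{x,y\bmod q\\ xy\equiv a}}f\Big(\frac xq\Big)g\Big(\frac yq\Big)=\sum_{m,n}\widehat f(m)\,\widehat g(n)\,K(m,an;q).
\end{equation}

Call a tuple \emph{paired} if each of its entries occurs in it an even number of times. Our one deep input is the following consequence of work of Deligne and Katz. It is the case of the Kloosterman sheaf in Fouvry, Kowalski and Michel~\cite[Corollary 1.6]{FKM}.

\begin{lemma}\label{FKM}
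For each $k\ge1$ there is a constant $C_k\ge 1$ such that the following holds. If $p$ is a prime, $h\in\FF_p$, and $(\gamma_1,\dots,\gamma_k)$ is an unpaired tuple of non-constant affine maps of $\FF_p$, then
$$\bigg|\sum_{x\in\FF_p}\kappa_p(\gamma_1(x))\cdots\kappa_p(\gamma_k(x))\,e\Big(\frac{hx}p\Big)\bigg|\le C_k\sqrt p.$$
\end{lemma}

For a positive integer $U$ and a real $L\ge1$, let
$$\Delta_q(U,L)=\max\frac1L\bigg|\sum_{1\le l\le L}\ \prod_{i=1}^4\kappa_q(bu_il)\bigg|.$$
Here the maximum is over all $b$ coprime to $q$ and all unpaired quadruples of integers $1\le u_i\le U$. We put $\Delta_q(1,L)=0$.

\begin{lemma}\label{corr}$~$\\
{\rm 1)} If $p$ is a prime, $U<p$ and $L\le p$, then $\Delta_p(U,L)\ll L^{-1}\sqrt p\log p$.\\
{\rm 2)} Let $q=rs$, with $(r,s)=1$ and $s>1$ squarefree. Let $D$ be a positive integer. If $L\le s$ and every prime factor of $s$ exceeds both $U$ and $D$, then
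$$\Delta_q(U,L)\ll\tau(q)^{c}\bigg(\frac1{\sqrt D}+\frac{Dr}L+\Big(\frac{\sqrt s\log s}L\Big)^{1/2}\bigg),$$
where $c$ is an absolute constant.
\end{lemma}
\begin{proof}
Part 1 follows from Lemma~\ref{FKM} by completing the sum.

For part 2, use \eqref{basic} to write $\prod_i\kappa_q(bu_il)=G_r(l)G_s(l)$. Here $G_r$ has period $r$ and satisfies $|G_r|\le\tau(r)^4$, while
$$G_s(l)=\prod_{p\mid s}\prod_{i=1}^4\kappa_p(b_pu_il)$$
for certain $b_p$ prime to $p$. Shifting $l$ by $hr$ and averaging over $1\le h\le D$ gives
$$\sum_{l\le L}G_r(l)G_s(l)=\frac1D\sum_{l\le L}G_r(l)\sum_{h\le D}G_s(l+hr)+O\big(\tau(q)^4Dr\big).$$
By Cauchy's inequality, the square of the first term on the right is at most
$$\frac{\tau(r)^8L}{D^2}\sum_{h,h'\le D}\bigg|\sum_{l\le L}G_s(l+hr)G_s(l+h'r)\bigg|.$$
The terms with $h=h'$ contribute at most $\tau(q)^8L^2/D$.

Let $h\ne h'$ and $p\mid s$. The four maps $x\mapsto b_pu_i(x+hr)$ of $\FF_p$ are non-constant and unpaired, since $p>U$. They differ from the four maps $x\mapsto b_pu_i(x+h'r)$, which vanish at a different point because $p\nmid(h-h')r$. So the eight maps together are unpaired. By Lemma~\ref{FKM} and the Chinese remainder theorem, the complete sum of $G_s(l+hr)G_s(l+h'r)$ against any additive character modulo $s$ has absolute value at most $\tau(s)^{\log_2C_8}\sqrt s$. Completion costs a further factor $O(\log s)$, and part 2 follows.
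\end{proof}

Next comes the maximal inequality. In the applications, the phase $\theta$ carries the position of the rectangle.

\begin{lemma}\label{maximal}
Let $U$ be a positive integer, let $M,N\ge1$, $(a,q)=1$ and $|c_u|\le1$. Put
$$W(l)=\sup_{\theta\in\RR}\bigg|\sum_{u=1}^Uc_u\,\kappa_q(aul)\,e(u\theta)\bigg|.$$
Then
$$\sum_{\substack{0<|m|\le M\\ 0<|n|\le N}}W(mn)\ll UMN(\log 2MN)^{1/4}\bigg(\frac{\tau(q)^4}U+\Delta_q(U,MN)\bigg)^{1/4}.$$
\end{lemma}
\begin{proof}
If $T(\theta)=\sum_{u=1}^Ut_ue(u\theta)$, then $T^j$ has at most $jU$ frequencies. Hence, by Cauchy's inequality and Parseval's identity,
\begin{equation}\label{sup}
\sup_\theta|T(\theta)|^{2j}\le jU\sum_{u_1+\dots+u_j=u_{j+1}+\dots+u_{2j}}t_{u_1}\cdots t_{u_j}\,\overline{t_{u_{j+1}}\cdots t_{u_{2j}}},
\end{equation}
where the bar denotes complex conjugation. Apply this with $j=2$ and $t_u=c_u\kappa_q(aul)$, and sum over $0<|l|\le L$, where $L=MN$. At most $U^3$ quadruples occur, and at most $3U^2$ of them are paired. Thus
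\begin{equation}\label{fourth}
\sum_{0<|l|\le L}W(l)^4\ll \tau(q)^4U^3L+U^4L\,\Delta_q(U,L).
\end{equation}

Let $\nu(l)$ be the number of pairs $(m,n)$ in the sum with $mn=l$, so that $\sum\nu(l)\le4L$. The positive solutions of $m_1n_1=m_2n_2$ have the form $(m_1,m_2)=g(i,k)$, $(n_1,n_2)=g'(k,i)$. Therefore
$$\sum_l\nu(l)^2\ll\sum_{i,k\le L}\frac{MN}{\max(i,k)^2}\ll L\log 2L.$$
The lemma now follows from \eqref{fourth} and the case $j=2$ of H\"older's inequality in the form
\begin{equation}\label{holder}
\sum\nu W\le\Big(\sum\nu\Big)^{1-1/j}\Big(\sum\nu^2\Big)^{1/2j}\Big(\sum W^{2j}\Big)^{1/2j}.
\end{equation}
\end{proof}

Our majorants are built from the normalized Fej\'er kernel
$$F_M(t)=\frac1M\sum_{|m|<M}\Big(1-\frac{|m|}M\Big)e(mt)=\Big(\frac{\sin\pi Mt}{M\sin\pi t}\Big)^2.$$
It is non-negative, and it is at least $4/\pi^2$ for $|t|\le1/(2M)$.

\begin{proof}[Proof of Theorem~\ref{main}]
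We may assume that $p$ is large and $A\le B$. Let $(x_0,y_0)$ be the centre of $\R$. Take a positive integer $U$ with $UA\le p$, and put
$$M=\Big\lfloor\frac p{UA}\Big\rfloor,\qquad N=\Big\lfloor\frac pB\Big\rfloor,\qquad\text{so that}\qquad MN\asymp\frac{p^2}{US}.$$
Consider
$$f(t)=\frac1U\sum_{u=1}^UF_M\Big(u\Big(t-\frac{x_0}p\Big)\Big),\qquad g(t)=F_N\Big(t-\frac{y_0}p\Big).$$
Both functions are non-negative. For $(x,y)\in\R$ and $u\le U$ we have $|u(x-x_0)/p|\le1/(2M)$ and $|(y-y_0)/p|\le1/(2N)$, so $f(x/p)g(y/p)\ge16/\pi^4$. By \eqref{fourier},
$$\I_{a,p}(\R)\ll\frac1{UMN}\sum_{|m|<M}\sum_{|n|<N}\bigg|\sum_{u=1}^UK(um,an;p)\,e\Big(-\frac{umx_0}p\Big)\bigg|.$$
Throughout this sum $|um|<p$ and $|n|<p$. So the Kloosterman sum equals $p-1$ if $m=n=0$, it equals $-1$ if just one of $m,n$ vanishes, and otherwise it equals $\sqrt p\,\kappa_p(aumn)$. With $W$ as in Lemma~\ref{maximal} and $c_u=1$, we obtain
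\begin{equation}\label{upper}
\I_{a,p}(\R)\ll\frac p{MN}+1+\frac{\sqrt p}{UMN}\sum_{\substack{0<|m|\le M\\ 0<|n|\le N}}W(mn).
\end{equation}

If $S>p^{3/2}$, take $U=1$. Then $W\le2$, and \eqref{upper} gives $\I_{a,p}(\R)\ll S/p$. If $S\le p^{5/6}$, then trivially $\I_{a,p}(\R)\le A\le S^{1/2}\le S^{1/8}p^{5/16}$.

In the remaining range take $U=\lfloor p^{3/4}S^{-1/2}\rfloor$. Then $1\le U\le p^{1/3}$, $UA\le p^{3/4}$ and $MN\asymp U\sqrt p$. In particular $MN\le p$, and Lemma~\ref{corr} gives $\Delta_p(U,MN)\ll(\log p)/U$. By Lemma~\ref{maximal} and \eqref{upper},
$$\I_{a,p}(\R)\ll\frac{\sqrt p}U+\frac{\sqrt p\,(\log p)^{1/2}}{U^{1/4}}\ll S^{1/8}p^{5/16}(\log p)^{1/2},$$
as claimed.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{twist}]
Write $\|t\|$ for the distance from $t$ to $\ZZ$. On opening the Kloosterman sums, we see that the double sum is bounded by
$$\sum_{\substack{x,y\bmod p\\ xy\equiv1}}\min\big(M,\|\alpha+x/p\|^{-1}\big)\min\big(N,\|\beta+y/p\|^{-1}\big).$$
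Let $M_1\le M$ and $N_1\le N$ be powers of $2$. The points at which the two minima lie in $[M_1,2M_1)$ and $[N_1,2N_1)$ belong, modulo $p$, to a rectangle of area $O(p^2/(M_1N_1))$. By Theorem~\ref{main} they contribute $O(p+(M_1N_1)^{7/8}p^{9/16}\sqrt{\log p})$. Summing over $M_1$ and $N_1$ gives the result.
\end{proof}

For a general form $Q$, the arguments of the Kloosterman sums no longer lie in a short interval. We compensate by taking a high moment over all of $\FF_p$.

\begin{proof}[Proof of Theorem~\ref{conic}]
We may assume that $\epsilon<1/4$, that $p$ is large, and that the side is $H=\lfloor p^{3/4-\epsilon}\rfloor$. Implied constants may depend on $\epsilon$.

Write $Q(v)=v^{T}Gv$ with $G$ symmetric over $\FF_p$, and put $Q^*(w)=w^{T}(4G)^{-1}w$. For $t\ne0$, completing the square gives
$$\sum_{v\in\FF_p^2}e\Big(\frac{tQ(v)+w\cdot v}p\Big)=\eta\,p\,e\Big(-\frac{\overline t\,Q^*(w)}p\Big),$$
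where $\eta=\pm1$ depends only on $Q$ and $p$. Detecting the condition $Q(v)=a$ by a sum over $t$, we find that
$$\sum_{Q(v)=a}e\Big(\frac{w\cdot v}p\Big)=\eta\sqrt p\,\kappa_p\big(aQ^*(w)\big)\qquad(w\ne0).$$

Put $U=\lfloor p^{\epsilon/4}\rfloor$ and $M=\lfloor p/(UH)\rfloor$, so that $M^2\asymp p^{1/2+3\epsilon/2}$. If $(x_0,y_0)$ is the centre of the square, we use the majorant
$$\frac1U\sum_{u=1}^UF_M\Big(\frac{u(x-x_0)}p\Big)F_M\Big(\frac{u(y-y_0)}p\Big).$$
As before, the number of solutions in the square is
\begin{equation}\label{conicbound}
\ll\frac p{M^2}+\frac{\sqrt p}{UM^2}\sum_{l\in\FF_p}\nu(l)W(l),
\end{equation}
where now $W(l)=\sup_\theta|\sum_{u\le U}\kappa_p(au^2l)e(u\theta)|$, and $\nu(l)$ counts the integer vectors $w\in[-M,M]^2$ with $Q^*(w)\equiv l$.

Fix $j=j(\epsilon)$ with $U^{j-1}\ge\sqrt p$. The squares $u^2$, $u\le U$, are distinct and non-zero modulo $p$, and there are $O(U^j)$ paired $2j$-tuples. So \eqref{sup} and Lemma~\ref{FKM} give
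$$\sum_{l\in\FF_p}W(l)^{2j}\ll U^{j+1}p+U^{2j}\sqrt p\ll U^{2j}\sqrt p.$$

We claim that $\sum\nu(l)^2\ll M^2\log p$. If $Q^*(w)\equiv Q^*(w')$, then $h=w-w'$ and $k=w+w'$ lie in $[-2M,2M]^2$ and satisfy $h^TG^{-1}k\equiv0$. There are $O(M^2)$ such pairs with $h=0$ or $k=0$. In the other cases, $h$ and $k$ are multiples of primitive vectors $h_0$ and $k_0$ satisfying the same congruence. Since $8M^2<p$, vectors of $[-2M,2M]^2$ that are proportional modulo $p$ are proportional over the rationals. Hence each of $h_0,k_0$ determines the other up to sign. The number of these pairs $(h,k)$ is therefore
$$\ll\sum_{(h_0,k_0)}\frac{M^2}{|h_0||k_0|}\le M^2\sum_{(h_0,k_0)}\Big(\frac1{|h_0|^2}+\frac1{|k_0|^2}\Big)\ll M^2\log p,$$
which proves the claim. By \eqref{holder}, the expression \eqref{conicbound} is
$$\ll\frac p{M^2}+\sqrt p\,\Big(\frac{\sqrt p\log p}{M^2}\Big)^{1/2j},$$
and the theorem holds with $\delta=\epsilon/(2j)$.
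\end{proof}

We remark that for a prime modulus Lemma~\ref{corr} gives cancellation only when $L$ exceeds $\sqrt p$. This is why our argument gains nothing for primes at area $p^{3/2}$. For $q=rs$ the critical length is $\sqrt s$ rather than $\sqrt q$, and the next section exploits this room.

\section{A sharper count of modular inverses valid for almost all moduli}
An asymptotic formula needs minorants as well as majorants, so we can no longer arrange for all frequencies to factor. Those that do not will be counted by the standard upper bound sieve~\cite[Theorem 2.2]{HR}. It states that if $\PP$ is a set of primes not exceeding $X$, then an interval of length $X$ contains
\begin{equation}\label{sieve}
\ll X\prod_{\ell\in\PP}\Big(1-\frac1\ell\Big)
\end{equation}
integers that avoid one prescribed class modulo each $\ell\in\PP$. We also use the Selberg--Kuznetsov identity (see~\cite{Ku})
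\begin{equation}\label{selberg}
K(m,n;q)=\sum_{d\mid(m,n,q)}d\,K\Big(1,\frac{mn}{d^2};\frac qd\Big).
\end{equation}

\begin{lemma}\label{mean}
For all integers $b$ and $r\ge1$ we have $\sum_{c\bmod r}|\kappa_r(bc)|\le r$.
\end{lemma}
\begin{proof}
By \eqref{basic} we may assume that $r=p^k$ is a prime power. If $p\nmid b$, then $\sum_c\kappa_r(bc)^2=\varphi(r)$ by orthogonality, and Cauchy's inequality applies. If $p\mid b$ and $k=1$, then $K(1,bc;p)=-1$. If $p\mid b$ and $k\ge2$, then the substitution $x\mapsto x+p^{k-1}$ multiplies $K(1,bc;r)$ by $e(1/p)$, so this sum vanishes.
\end{proof}

The next lemma is the main estimate of this section. Note that $z=q^{o(1)}$, and that $z$ exceeds any fixed power of $\LL$ for large $q$.

\begin{lemma}\label{key}
Let $q$ be admissible and $(a,q)=1$. Suppose that $M,N\ge q^{1/10}$ and $\sqrt q\le MN\le\sqrt q\,\LL^3$. Let $f,g$ be trigonometric polynomials of degrees at most $M,N$, with $\int_0^1|f|\le1$ and $\int_0^1|g|\le1$. Then, uniformly as $q\to\infty$,
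$$\sum_{(m,n)\ne(0,0)}\widehat f(m)\,\widehat g(n)\,K(m,an;q)\ll MN\sqrt q\,\LL^{-2+o(1)}.$$
\end{lemma}
\begin{proof}
Since $|K(m,0;q)|\le(m,q)$, the terms with $mn=0$ contribute $O((M+N)\tau(q))$, which is negligible. By \eqref{selberg} the other terms add up to $\sqrt q\sum_{d\mid q}\sqrt d\,T_d$, where
$$T_d=\sum_{0<|m|\le M/d}\ \sum_{0<|n|\le N/d}\widehat f(dm)\,\widehat g(dn)\,\kappa_{q/d}(amn).$$
Trivially $T_d\ll\LL MN/d^2$, which suffices for the sum over $d>\LL^6$.

Let $d\le\LL^6$. Then $d$ is prime to $s$, so it divides $r$. Put $r'=r/d$, $q'=r's$, $M'=M/d$ and $N'=N/d$. As $\sum d^{-3/2}$ converges, it is enough to show that
\begin{equation}\label{goal}
T_d\ll M'N'\LL^{-2+o(1)}.
\end{equation}
Let $\PP$ be the set of primes $\ell\nmid q$ with $\LL^{20}<\ell\le z^{1/10}$, and let $\omega_\PP(m)$ be the number of primes of $\PP$ dividing $m$. We split the terms of $T_d$ into three classes.

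{\bf (I)} $\omega_\PP(m)>0$. We use Ramar\'e's identity. The sum
$$\sum_{\ell\in\PP,\ \ell\mid m}\frac1{1+\omega_\PP(m/\ell)}$$
always lies in $[0,1]$. It equals the indicator of the condition $\omega_\PP(m)>0$ unless $\ell^2\mid m$ for some $\ell\in\PP$. Hence, up to an error $O(M'N'\LL^{-19})$, the terms of this class add up to
$$\sum_{m\ne0}\ \sum_{0<|n|\le N'}\frac{\widehat g(dn)}{1+\omega_\PP(m)}\sum_{\ell\in\PP}\widehat f(d\ell m)\,\kappa_{q'}(a\ell mn).$$
No cut-off on $\ell m$ is needed, because $\widehat f(d\ell m)=0$ for $|\ell m|>M'$.

Split $\PP$ into $O(\LL)$ parts $\PP_U=\PP\cap(U/2,U]$, where $U$ is a power of $2$ with $\LL^{20}<U\le2z^{1/10}$. For $\ell\in\PP_U$ only $|m|\le2M'/U$ can contribute. Moreover,
$$\bigg|\sum_{\ell\in\PP_U}\widehat f(d\ell m)\kappa_{q'}(a\ell mn)\bigg|\le\int_0^1|f(t)|\,\bigg|\sum_{\ell\in\PP_U}\kappa_{q'}(a\ell mn)\,e(-\ell dmt)\bigg|\,\mathrm dt\le W(mn),$$
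where $W$ is as in Lemma~\ref{maximal}, for the modulus $q'$ and with $c_u$ the indicator of $\PP_U$. The relevant length $L=2M'N'/U$ satisfies
$$\sqrt q\,\LL^{-12}z^{-1/10}\le L\le s,$$
whereas $\sqrt s\le\sqrt q\,z^{-1/2}$ and $r'\le q^{1/20}$. Part 2 of Lemma~\ref{corr}, with $D=\lfloor\sqrt z\rfloor$, thus gives
$$\Delta_{q'}(U,L)\ll\LL^{O(1)}\big(z^{-1/4}+q^{-1/4}+z^{-1/5}\big)\ll z^{-1/6}.$$
By Lemma~\ref{maximal}, each $U$ contributes
$$\ll M'N'\LL^{1/4}\big(\LL^{-16}+z^{-1/6}\big)^{1/4}\ll M'N'\LL^{-3}.$$
So the class contributes $O(M'N'\LL^{-2})$.

{\bf (II)} $\omega_\PP(m)=0$ and $\omega_\PP(n)>0$. In (I) we used nothing about the weight $\widehat g(dn)$ except that it is bounded by $1$. The same argument therefore applies with the roles of $m$ and $n$ interchanged.

{\bf (III)} $\omega_\PP(m)=\omega_\PP(n)=0$. By Mertens' theorem,
$$V:=\prod_{\ell\in\PP}\Big(1-\frac1\ell\Big)\ll\frac{\log\LL}{\log z}\cdot\frac q{\varphi(q)}\ll\frac{\lambda^6}\LL.$$
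By \eqref{sieve} there are $O(N'V)$ choices of $n$. The primes of $\PP$ do not divide $r'$, and $M'/r'\ge q^{1/25}>z$. So \eqref{sieve} also shows that there are $O(M'V/r')$ choices of $m$ in each class modulo $r'$. By \eqref{basic} and condition (b),
$$|\kappa_{q'}(amn)|\le2^{\sqrt\lambda}\,|\kappa_{r'}(a\overline s^{\,2}mn)|.$$
Applying Lemma~\ref{mean} for each $n$, we see that this class contributes
$$\ll2^{\sqrt\lambda}M'N'V^2\ll M'N'\LL^{-2+o(1)}.$$
This proves \eqref{goal} and the lemma.
\end{proof}

It remains to deduce the last result stated in the introduction.

\begin{proof}[Proof of Theorem~\ref{composite}]
1) Let $X$ be large, and put $\Lambda=\log\log X$, $y=X^{1/\Lambda^2}$ and $y_1=X^{1/\Lambda^3}$. For $X/2<q\le X$ we have $z<y_1<y$. Let $r$ be the largest divisor of $q$ composed of primes up to $y$, and let $s=q/r$.

The mean value of $\log r$ is $O(\log y)$, so $r>q^{1/20}$ for only $O(X/\Lambda^2)$ of these $q$. By \eqref{sieve}, all but $O(X/\Lambda)$ of them have a prime factor in $(y_1,y]$, and then $r\ge z$. The factor $s$ is squarefree with $O(X/y)$ exceptions. Its number of prime factors has mean value $O(\log\Lambda)$, and so exceeds $\sqrt\lambda$ only $o(X)$ times. Finally, by the Hardy--Ramanujan theorem, $\tau(q)\le(\log q)^{\log2+o(1)}\le\LL$ with $o(X)$ exceptions. Hence all but $o(X)$ of the integers in $(X/2,X]$ are admissible.

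2) We may assume that $\epsilon\le1$. By repeated halving, a rectangle of area greater than $q^{3/2}$ can be cut into rectangles with areas in $[q^{3/2}/3,q^{3/2}]$. So we may also assume that $S\le q^{3/2}$. Put $M=\lceil\lambda q/A\rceil$ and $N=\lceil\lambda q/B\rceil$. For large $q$ these satisfy the hypotheses of Lemma~\ref{key}.

Let $(x_0,y_0)$ be the centre of $\R$. Let $\chi$ and $\psi$ be the indicators of the arcs of $\RR/\ZZ$ with centres $x_0/q$, $y_0/q$ and lengths $A/q$, $B/q$. Selberg's construction~\cite[Chapter 1]{Mo} gives trigonometric polynomials $f^-\le\chi\le f^+$ of degree at most $M$ with
$$\int_0^1f^{\pm}=\frac Aq\pm\frac1{M+1}.$$
Hence $\widehat{f^\pm}(0)=(1+O(1/\lambda))A/q$ and $\int_0^1|f^\pm|\le2A/q$. Choose $g^-\le\psi\le g^+$ of degree at most $N$ in the same way. Since $(f^+-\chi)(g^+-\psi)\ge0$ and $f^+,g^+\ge0$, we have, as functions of two variables,
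\begin{equation}\label{sandwich}
f^+g^-+f^-g^+-f^+g^+\le\chi\psi\le f^+g^+.
\end{equation}
For $f=f^\pm$ and $g=g^\pm$, with any choice of signs, \eqref{fourier} and Lemma~\ref{key} give
$$\sum_{\substack{x,y\bmod q\\ xy\equiv a}}f\Big(\frac xq\Big)g\Big(\frac yq\Big)=\Big(1+O\Big(\frac1\lambda\Big)\Big)\frac{\varphi(q)}{q^2}\,S+O\Big(\frac S{q^2}\,MN\sqrt q\,\LL^{-2+o(1)}\Big).$$
As $MNS/q^2\ll\lambda^2$, the last term is $O(\sqrt q\,\LL^{-2+o(1)})$. The main term is $\gg\sqrt q\,\LL^{-2+\epsilon}/\lambda$, and so it dominates. The theorem follows from \eqref{sandwich}.
\end{proof}

\end{document}
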